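\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Nonpermanence of weak amenability]{Nonpermanence of weak amenability\\ under tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak amenability does not pass to tensor products of unital Banach algebras. In fact, there is a simple, separable, unital, weakly amenable AF operator algebra $U$ such that no completion of $U\otimes U$ in an algebra norm between the spatial and the projective norm is weakly amenable. This also answers, within the class of simple unital algebras, a question of Gorgi and Yazdanpanah. Among weakly amenable algebras with a bounded approximate identity, we determine those whose projective tensor product with every member of the class is weakly amenable: they are the ones whose bounded traces form an injective Banach space. The constructions rely on Sidon sets and on inductive limits of Goodearl type.
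\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex Banach algebra. For $a,b\in A$ we set $[a,b]=ab-ba$, and we write $[A,A]$ for the linear span of these elements. A \emph{trace} on $A$ is a bounded linear functional that vanishes on $[A,A]$. The traces form a weak* closed subspace $T(A)$ of $A^*$. Identifying operators $A\to A^*$ with bilinear forms, we use the word \emph{derivation} for a bounded bilinear form $D$ on $A$ such that
\begin{equation}\label{eq:derivation}
D(ab,c)=D(a,bc)+D(b,ca)
\end{equation}
for all $a,b,c\in A$. Each $\varphi\in A^*$ defines an \emph{inner} derivation $\delta\varphi(a,b)=\varphi([a,b])$.

\begin{definition}
A Banach algebra is \emph{weakly amenable} if all of its derivations are inner.
\end{definition}

This notion goes back to Bade, Curtis, and Dales \cite{BCD} in the commutative case, and to Johnson in general. Besides amenable algebras, the examples include all C*-algebras \cite{Haagerup} and the algebras $L^1(G)$ of all locally compact groups \cite{Johnson91}.

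A \emph{unital operator algebra} is a closed, not necessarily selfadjoint, subalgebra of $B(\mathcal H)$ containing the identity, where $\mathcal H$ is a Hilbert space. We call it \emph{AF} if it is the closure of an increasing union of finite-dimensional semisimple subalgebras. The injective and the projective Banach space norms on an algebraic tensor product $A\otimes B$ are denoted by $\|\cdot\|_\vee$ and $\|\cdot\|_\wedge$, and $A\ptp B$ is the completion in the latter. If $A\subseteq B(\mathcal H)$ and $B\subseteq B(\mathcal K)$, the \emph{spatial} norm $\|\cdot\|_{\min}$ is the one inherited from $B(\mathcal H\otimes\mathcal K)$. It depends only on the matrix norms of $A$ and $B$; see \cite[Chapter 1]{BLM}.

\begin{definition}\label{def:tensor}
A \emph{tensor product} of two operator algebras $A$ and $B$ is the completion of $A\otimes B$ in a submultiplicative norm satisfying $\|\cdot\|_{\min}\leq\|\cdot\|\leq\|\cdot\|_\wedge$.
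\end{definition}

This covers the spatial, maximal, Haagerup, operator space projective, and Banach space projective tensor products.

Johnson showed in \cite{Johnson72} that $A\ptp B$ is amenable whenever $A$ and $B$ are, and Gr{\o}nb{\ae}k \cite{Gronbaek} obtained the same conclusion for weak amenability of \emph{commutative} algebras. For noncommutative algebras with bounded approximate identities, positive results follow from the K\"unneth formula of Gourdeau, Lykova, and White \cite[Theorem 5.5]{GLW}; see also \cite[Section 5]{Lykova}. That formula requires closed range and flatness conditions on the Hochschild complexes in all degrees. Results in the opposite direction, from $A\ptp B$ to its factors, can be found in \cite[Section 4]{MR}.

\begin{remark}
Some form of unitality has to be assumed, for an elementary reason. The pointwise algebra $\ell^2$ is weakly amenable, while $(x,y)\mapsto\sum_n[x_n,y_n]_{11}$ is a derivation of $\ell^2\ptp M_2\cong\ell^2(M_2)$ that is not inner. This behavior of sequence algebras is known; see \cite[Section 7]{KK} and the references there. It disappears when a unit is adjoined to $\ell^2$.
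\end{remark}

The problem that remains is whether Gr{\o}nb{\ae}k's theorem holds for noncommutative algebras with a unit, or with a bounded approximate identity. To our knowledge, this has not been decided. Gorgi and Yazdanpanah ask in \cite[Question 4.1]{GY} whether projective tensor products preserve \emph{ideal amenability}, a stronger property that coincides with weak amenability for simple algebras. Our main result shows that both properties can be lost in every tensor product at once.

\begin{theorem}\label{thm:main}
There is a simple, separable, unital AF operator algebra $U$ such that
\begin{enumerate}
\item $U$ is weakly amenable;
\item no tensor product of $U$ with itself is weakly amenable.
\end{enumerate}
If simplicity is not required, then $U$ can be chosen so that \textup{(2)} holds for every submultiplicative norm between $\|\cdot\|_\vee$ and $\|\cdot\|_\wedge$.
\end{theorem}

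Thus $U$ is ideally amenable and $U\ptp U$ is not even weakly amenable. Nothing of the kind occurs in the selfadjoint setting, where Haagerup's theorem applies to every C*-tensor product.

For the projective tensor product we identify the obstruction exactly. A Banach space $Z$ is \emph{injective} if every bounded operator from a subspace of a Banach space $Y$ into $Z$ has a bounded extension $Y\to Z$.

\begin{theorem}\label{thm:traces}
For a weakly amenable Banach algebra $B$ with a bounded approximate identity, the following are equivalent:
\begin{enumerate}
\item $A\ptp B$ is weakly amenable for every weakly amenable Banach algebra $A$ with a bounded approximate identity;
\item $A\ptp B$ is weakly amenable for every simple, separable, unital, weakly amenable operator algebra $A$;
\item the Banach space $T(B)$ is injective.
\end{enumerate}
\end{theorem}

These conditions hold for every group algebra $L^1(G)$, amenable or not. They hold for a C*-algebra precisely when its space of traces is finite-dimensional. In particular, the projective tensor product with the commutative amenable algebra $C[0,1]$ can destroy weak amenability. (The projective tensor product of two C*-algebras is nonetheless always weakly amenable; see Corollary \ref{cor:examples}.)

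\section{Derivations and commutators}

We will treat weak amenability quantitatively. Let $w(A)\in[0,\infty]$ be the infimum of the constants $C$ such that every derivation $D$ of $A$ has the form $\delta\varphi$ with $\|\varphi\|\leq C\|D\|$. By the open mapping theorem, $A$ is weakly amenable if and only if $w(A)<\infty$. In this case the infimum is attained, by weak* compactness. We denote the normalized trace of $M_N$ by $\tr$, and its matrix units by $e_{kl}$.

If $D$ is a derivation and $D(m,\cdot)=0$, then \eqref{eq:derivation} gives
\begin{equation}\label{eq:module}
D(ma,c)=D(a,cm)\quad\text{and}\quad D(am,c)=D(a,mc).
\end{equation}
The arguments in the next lemma are standard, and (2) is a form of Morita invariance. We include them because we need the constants.

\begin{lemma}\label{lem:permanence}\leavevmode
\begin{enumerate}
\item If $F_1,\dots,F_n$ are unital Banach algebras, and their direct sum has the maximum norm, then $w(F_1\oplus\dots\oplus F_n)\leq\max_j w(F_j)$.
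\item If $F$ is a unital operator algebra, then $w(M_N(F))\leq 1+3w(F)$ for all $N$.
\item If $A$ is the closure of the union of an increasing sequence of closed subalgebras $A_n$, then $w(A)\leq\sup_n w(A_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, let $D$ be a derivation of the algebra under consideration.

(1) If $e$ is a central idempotent, then $D(e,c)=2D(e,ec)$. Replacing $c$ with $ec$ gives $D(e,ec)=0$, and hence $D(e,\cdot)=0$. By \eqref{eq:module}, $D$ is the direct sum of its restrictions $D_j$ to the algebras $F_j$. Since $\sum_j\|D_j\|=\|D\|$, it suffices to implement each $D_j$ separately.

(2) Let $\Gamma\subseteq M_N\otimes1$ be the group of signed permutation matrices, and set
\[
\psi(x)=\frac1{|\Gamma|}\sum_{g\in\Gamma}D(g,g^{-1}x).
\]
Averaging the identity $D(hg,g^{-1}x)=D(h,x)+D(g,g^{-1}xh)$ over $g$ gives $\psi(hx)=D(h,x)+\psi(xh)$ for $h\in\Gamma$. As $\Gamma$ spans $M_N$, the derivation $D'=D-\delta\psi$ satisfies $D'(m\otimes1,\cdot)=0$ for all $m\in M_N$. Moreover, $\|\psi\|\leq\|D\|$ and $\|D'\|\leq3\|D\|$. By \eqref{eq:module}, the functional $m\mapsto D'(1\otimes a,m\otimes b)$ is a trace on $M_N$, and
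\[
D'(m\otimes a,m'\otimes b)=\tr(mm')D'(1\otimes a,1\otimes b).
\]
Write the restriction of $D'$ to $F$ as $\delta\varphi$, with $\|\varphi\|\leq3w(F)\|D\|$. Then $D'=\delta(\tr\otimes\varphi)$, and $\|\tr\otimes\varphi\|\leq\|\varphi\|$.

(3) We may assume that $C=\sup_nw(A_n)$ is finite. By the Hahn--Banach theorem, there are $\varphi_n\in A^*$ of norm at most $C\|D\|$ such that $D=\delta\varphi_n$ on $A_n\times A_n$. Any weak* cluster point of $(\varphi_n)$ implements $D$.
\end{proof}

Let $T_2$ be the algebra of lower triangular $2\times2$ matrices.

\begin{lemma}\label{lem:finite}
Let $F$ be a Banach algebra that is isomorphic to a finite direct sum of full matrix algebras and copies of $T_2$. Suppose that every $z\in[F,F]$ is a finite sum $\sum_k[a_k,a_k']$ with $\sum_k\|a_k\|\|a_k'\|\leq C\|z\|$. Then $w(F)\leq C$.
\end{lemma}

\begin{proof}
Let $D$ be a derivation of $T_2$. Averaging as above over the diagonal sign matrices, we can subtract an inner derivation so that $D(e_{11},\cdot)=D(e_{22},\cdot)=0$. Then $D(e_{21},c)=D(e_{21},e_{11}ce_{22})=0$ by \eqref{eq:module}. So $T_2$ is weakly amenable, and by Lemma \ref{lem:permanence} so is $F$. If now $D=\delta\varphi$ is a derivation of $F$, the restriction of $\varphi$ to $[F,F]$ has norm at most $C\|D\|$. Any norm-preserving extension of this restriction implements $D$.
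\end{proof}

The failure of weak amenability will be detected as follows.

\begin{criterion}\label{crit}
Let $W_0$ be a dense subalgebra of a Banach algebra $W$. Suppose that there are a constant $C$, linear functionals $\Phi_j$ on $W_0$, and nonzero elements $z_j\in[W_0,W_0]$ such that
\begin{enumerate}
\item $|\Phi_j([x,y])|\leq C\|x\|\|y\|$ for all $j$ and all $x,y\in W_0$, and
\item $|\Phi_j(z_j)|/\|z_j\|\to\infty$.
\end{enumerate}
Then $W$ is not weakly amenable.
\end{criterion}

Indeed, $(x,y)\mapsto\Phi_j([x,y])$ extends to a derivation of $W$ of norm at most $C$. A functional implementing it agrees with $\Phi_j$ on $[W_0,W_0]$. If $W$ were weakly amenable, we would therefore have $|\Phi_j(z_j)|\leq Cw(W)\|z_j\|$ for all $j$.

\section{Simple inductive limits}

\begin{definition}
A \emph{block} is a finite-dimensional unital algebra together with a family of unital representations on finite-dimensional Hilbert spaces, which is pointwise bounded and separates points. We regard a block as an operator algebra by means of the direct sum of these representations.
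\end{definition}

A finite direct sum of blocks is again a block. We now place a sequence of blocks inside a simple algebra, in such a way that each of them can still be recovered. The connecting maps are modeled on those of Goodearl \cite{Goodearl}.

\begin{lemma}\label{lem:limit}
Let $(H_j)_{j\geq1}$ be blocks with $\sup_jw(H_j)<\infty$. There is a simple, separable, unital, weakly amenable operator algebra $U$ that is the closure of an increasing union of unital subalgebras
\[
A_n=M_{N_n}\otimes(H_1\oplus\dots\oplus H_n),
\]
each with its natural matrix norms, and that has the following property. For $j\leq n$, let $\mathrm{pr}_j$ be the projection onto the summand $H_j$. There are numbers $\kappa_{n,j}\in[1,2]$, with $\kappa_{j,j}=1$, such that the maps
\[
Q_{n,j}=\kappa_{n,j}\,(\tr\otimes\mathrm{pr}_j)\colon A_n\to H_j
\]
satisfy
\begin{enumerate}
\item $Q_{n+1,j}(x)-Q_{n,j}(x)\in\C1$ for $x\in A_n$;
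\item $Q_{n+1,j}(x)=Q_{n,j}(x)\in[H_j,H_j]$ for $x\in[A_n,A_n]$.
\end{enumerate}
If all the blocks are semisimple, then $U$ is AF.
\end{lemma}

\begin{proof}
Set $C_n=H_1\oplus\dots\oplus H_n$ and $N_1=1$. Suppose that $N_n$ has been chosen. The unit sphere of $A_n$ is compact, so some finite direct sum $\pi_n\colon C_n\to M_{d_n}$ of defining representations of the block $C_n$ satisfies
\begin{equation}\label{eq:norming}
\|(\id\otimes\pi_n)(y)\|\geq\tfrac12\|y\|\qquad(y\in A_n).
\end{equation}
The homomorphism $\pi_n$ is unital and completely contractive. Fix a rank one orthogonal projection $p_n\in M_{2^{n+1}}$, and define $\theta_n\colon C_n\to M_{2^{n+1}}\otimes M_{d_n}\otimes C_{n+1}$ coordinatewise by
\[
\theta_n(c)_j=
\begin{cases}
(1-p_n)\otimes1\otimes c_j+p_n\otimes\pi_n(c)\otimes1,& j\leq n,\\
1\otimes\pi_n(c)\otimes1,& j=n+1.
\end{cases}
\]
This is a unital completely isometric homomorphism. Put $N_{n+1}=2^{n+1}d_nN_n$, and embed $A_n$ into $A_{n+1}$ by $\id\otimes\theta_n$. Let $U$ be the completion of the union. It is a separable unital operator algebra: if $A_n\subseteq B(\mathcal H_n)$, then $U$ embeds completely isometrically into the C*-algebra $\prod_nB(\mathcal H_n)/\bigoplus_nB(\mathcal H_n)$. It is weakly amenable by Lemma \ref{lem:permanence}, and it is clearly AF if the blocks are semisimple.

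To prove simplicity, let $x\in U$ have norm one, and choose $n$ and $y\in A_n$ with $\|x-y\|<1/4$. Consider the projection $q=1\otimes p_n\otimes1$ in the algebra of scalar matrices $M_{N_{n+1}}\subseteq A_{n+1}$. By the definition of $\theta_n$, the element $m=qyq$ is a scalar matrix, and $\|m\|>3/8$ by \eqref{eq:norming}. Choose unit vectors $\xi,\eta$ with $m\xi=\|m\|\eta$. Let $e\in M_{N_{n+1}}$ be the orthogonal projection onto $\C\xi$, and let $s$ be the rank one partial isometry taking $\eta$ to $\xi$. Then $sqxqe\in eUe$, and
\[
\bigl\|sqxqe-\|m\|e\bigr\|=\|sq(x-y)qe\|<\|m\|.
\]
So $sqxqe$ is invertible in $eUe$. The ideal generated by $x$ therefore contains $e$, hence all of $M_{N_{n+1}}$, and hence the unit.

Finally, set $P_{n,j}=\tr\otimes\mathrm{pr}_j$ and $\tau_n=\tr\circ(\id\otimes\pi_n)$. Then $\tau_n$ is a trace on $A_n$, and
\[
P_{n+1,j}(x)=(1-2^{-n-1})P_{n,j}(x)+2^{-n-1}\tau_n(x)1\qquad(x\in A_n).
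\]
Also, $P_{n,j}([m\otimes c,m'\otimes c'])=\tr(mm')[c_j,c_j']$. Conditions (1) and (2) thus hold with $\kappa_{n,j}=\prod_{l=j}^{n-1}(1-2^{-l-1})^{-1}$. These numbers are at most $2$, because $\sum_{l\geq1}2^{-l-1}=1/2$.
\end{proof}

We identify $H_j$ isometrically with the subalgebra $1\otimes(0\oplus\dots\oplus0\oplus H_j)$ of $A_j$. The map $Q_{j,j}$ is the identity on this subalgebra.

\section{Nonpermanence}

We begin by turning an arbitrary finite-dimensional Banach space into a commutative block. The idea is that of Feldman's algebra \cite{Feldman}: a pointwise product is controlled by the $\ell^2$ norms of its factors, which leaves room for a second, unrelated norm.

Let $E$ be a finite-dimensional Banach space with a normalized basis $(b_i)_{i\in I}$, and denote the coordinates of $x\in E$ by $x_i$. Choose $\varepsilon\in(0,1]$ such that
\begin{equation}\label{eq:epsilon}
\varepsilon\sum_i|x_i|^2\leq\|x\|_E^2\qquad(x\in E).
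\end{equation}
Define a product on $E$ by $(xy)_i=\varepsilon x_iy_i$, and let $R=R(E)=\C1\oplus E$ be the unitization. The elements $\varepsilon^{-1}b_i$ are orthogonal idempotents, so $R$ is isomorphic to $\C^{|I|+1}$. Let $\chi$ be the character $\chi(\lambda1+x)=\lambda$.

For a linear map $f\colon E\to M_d$ with $\|f(b_i)\|\leq1$ for all $i$, define operators on $\C^d\oplus(\C^d)^I\oplus\C^d$ by
\begin{equation}\label{eq:rho}
\rho_f(\lambda1+x)=\lambda1+
\begin{pmatrix}
0&\sqrt\varepsilon\,\mathrm{row}(x_if(b_i))&f(x)\\
0&\varepsilon\diag(x_i1_d)&\sqrt\varepsilon\,\mathrm{col}(x_i1_d)\\
0&0&0
\end{pmatrix}.
\end{equation}
Matrix multiplication shows that $\rho_f$ is a unital representation of $R$. By \eqref{eq:epsilon}, every entry of the displayed matrix, except possibly $f(x)$, has norm at most $\|x\|_E$. Hence $\|\rho_f(x)\|\leq2\max\{\|x\|_E,\|f(x)\|\}$. We make $R$ into a block using the representations $\rho_f$ with $f$ in the unit ball of $E^*$. Then
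\begin{equation}\label{eq:Rnorm}
\max\{|\lambda|,\|x\|_E\}\leq\|\lambda1+x\|_R\leq|\lambda|+2\|x\|_E.
\end{equation}

Suppose that $K\subseteq E$ is spanned by some of the basis vectors, so that $K$ is an ideal of $R$. For $L=K$ or $L=R$, consider the unital algebra
\[
M(K,L)=\begin{pmatrix}R&K\\L&R\end{pmatrix}\subseteq M_2(R).
\]
Since $R$ is commutative, any two elements $a,a'$ of this algebra satisfy
\begin{equation}\label{eq:commutator}
[a,a']_{11}=-[a,a']_{22}=a_{12}a'_{21}-a'_{12}a_{21}\in K.
\end{equation}
Consequently, if $z$ is a sum of commutators in $M(K,L)$, then $x=z_{11}$ belongs to $K$ and
\begin{equation}\label{eq:decomposition}
z=[e_{11},\,e_{11}ze_{22}-e_{22}ze_{11}]+\diag(x,-x).
\end{equation}

Fix $n\geq1$. We define two semisimple blocks $G_n$ and $F_n$. The first is $G_n=R(\ell^\infty_n)$, formed with the standard basis $b_1,\dots,b_n$ and with $\varepsilon=1/n$. By Lemma \ref{lem:finite}, $w(G_n)=0$. The functionals $g_i(\lambda1+x)=x_i$ and $\chi$ are contractive by \eqref{eq:Rnorm}, and
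\begin{equation}\label{eq:g}
g_i(cc')=\chi(c)g_i(c')+g_i(c)\chi(c')+\tfrac1ng_i(c)g_i(c')\qquad(c,c'\in G_n).
\end{equation}

For the second, let $E$ be the space of functions on $\Omega=\{-1,1\}^n$ with the supremum norm, and take the characters of the group $\Omega$ as a basis. By Parseval's identity we may take $\varepsilon=1$, so that the characters are orthogonal idempotents of $R(E)$. Let $K$ be the span of the Rademacher functions $r_i(t)=t_i$. Considering real and imaginary parts gives the Sidon inequality
\begin{equation}\label{eq:sidon}
\sum_{i=1}^n|x_i|\leq2\Bigl\|\sum_{i=1}^nx_ir_i\Bigr\|_E.
\end{equation}
Set $F_n=M(K,K)$. As an algebra, this is a direct sum of copies of $M_2$ and $\C$. For $a\in F_n$, let $h_i(a)$, $u_i(a)$, and $v_i(a)$ be the coefficients of $r_i$ in $a_{11}$, $a_{12}$, and $a_{21}$, respectively.

The defining representations of $F_n$ are of two kinds. Those of the first kind are the entrywise amplifications $\rho_f^{(2)}$, for $f$ in the unit ball of $E^*$. Those of the second kind give each off-diagonal corner the matrix norms of $\max(\ell^1_n)$, up to a constant; compare \cite[Chapter 5]{BLM}. To define them, take $d\geq1$ and contractions $Y_1,\dots,Y_n\in M_d$. Let $f\colon E\to M_d$ send $r_i$ to $Y_i$ and the other characters to zero. Then $\rho_f^{(2)}$ is upper triangular with respect to the decomposition
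\[
(\C^2\otimes\C^d)\oplus\mathcal M\oplus(\C^2\otimes\C^d),\qquad\mathcal M=\C^2\otimes(\C^d)^I.
\]
As $\chi$ vanishes on $K$, the first and last diagonal entries of $\rho_f^{(2)}(a)$ equal $\diag(\chi(a_{11}),\chi(a_{22}))\otimes1$ for $a\in F_n$. Let $\xi_1,\xi_2$ be the standard basis of $\C^2$, and let $\{k,l\}=\{1,2\}$. It follows that both of the subspaces
\[
(\xi_l\otimes\C^d)\oplus0\oplus0\ \subseteq\ (\C^2\otimes\C^d)\oplus\mathcal M\oplus(\xi_l\otimes\C^d)
\]
are invariant under $F_n$. The compression of $\rho_f^{(2)}$ to their orthogonal difference
\[
(\xi_k\otimes\C^d)\oplus\mathcal M\oplus(\xi_l\otimes\C^d)
\]
is therefore a unital representation of $F_n$. Its upper right entry is $f(a_{kl})$. These compressions are the representations of the second kind. They are pointwise bounded, since $\|f(x)\|\leq\sum_i|x_i|$.

\begin{lemma}\label{lem:block}
The block $F_n$ has the following properties.
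\begin{enumerate}
\item For all contractions $Y_1,\dots,Y_n\in M_d$, the maps $a\mapsto\sum_iu_i(a)Y_i$ and $a\mapsto\sum_iv_i(a)Y_i$ are completely contractive.
\item $\|\diag(x,-x)\|\leq2\|x\|_E$ for all $x\in E$.
\item $w(F_n)\leq9$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps in (1) are corners of representations of the second kind. For representations of the first kind, the bound in (2) follows from \eqref{eq:Rnorm}. In a representation of the second kind, the upper right entry of the image of $\diag(x,-x)$ is zero. At most three entries are nonzero, in the same positions as in \eqref{eq:rho}, and each has norm at most $\|x\|_E$. This gives (2).

For (3), let $z\in[F_n,F_n]$ and use \eqref{eq:decomposition}. The elements $e_{11}$ and $e_{22}$ are complementary orthogonal projections in every defining representation, so $\|e_{11}ze_{22}-e_{22}ze_{11}\|\leq\|z\|$. The element $x=z_{11}=\sum_ix_ir_i$ satisfies $\|x\|_E\leq\|z\|$, and
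\[
\diag(x,-x)=\sum_{i=1}^nx_i[r_ie_{12},r_ie_{21}].
\]
We have $\|\rho_f(r_i)\|\leq2$ for every $f$ under consideration, so $r_ie_{12}$ and $r_ie_{21}$ have norm at most $2$. By \eqref{eq:sidon}, Lemma \ref{lem:finite} applies with $C=1+2\cdot4$.
\end{proof}

While the constants of $F_n$ and $G_n$ stay bounded, the next lemma shows that those of their tensor products grow at least like $\sqrt n$.

\begin{lemma}\label{lem:estimate}
The functional $\varphi_n=\sum_{i=1}^nh_i\otimes g_i$ on $F_n\otimes G_n$ has the following properties.
\begin{enumerate}
\item It vanishes on $1\otimes G_n$ and on $F_n\otimes1$.
\item For all $N$ and all $x,y\in M_N\otimes F_n\otimes G_n$,
\[
|(\tr\otimes\varphi_n)([x,y])|\leq6\|x\|_{\min}\|y\|_{\min}.
\]
For $N=1$, the same holds with $\|\cdot\|_\vee$ in place of $\|\cdot\|_{\min}$.
\item There is a sum of commutators $z_n\in F_n\otimes G_n$ with $\varphi_n(z_n)=n$ and $\|z_n\|_\wedge\leq7\sqrt n$.
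\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $h_i(1)=g_i(1)=0$.

(2) Assume that $x$ and $y$ have norm at most one. For $u\in F_n^*$ and $g\in G_n^*$, write $x(u,g)=(\id\otimes u\otimes g)(x)\in M_N$. Contractive functionals are completely contractive, so $\|x(u,g)\|\leq\|u\|\|g\|$. Define
\[
\beta(x,y)=\sum_{i=1}^n\tr\Bigl(x(u_i,\chi)\,y(v_i,g_i)+x(u_i,g_i)\,y(v_i,\chi)+\tfrac1n\,x(u_i,g_i)\,y(v_i,g_i)\Bigr).
\]
By \eqref{eq:commutator}, $h_i([a,a'])=u_i(a)v_i(a')-u_i(a')v_i(a)$. Combining this with \eqref{eq:g} and the commutativity of $G_n$, one checks on elementary tensors that
\[
(\tr\otimes\varphi_n)([x,y])=\beta(x,y)-\beta(y,x).
\]
It thus suffices to bound each of the three sums that make up $\beta(x,y)$ by one.

The functionals $u_i$ and $v_i$ are contractive by Lemma \ref{lem:block}(1), which settles the third sum. For the first sum, put $X_i=x(u_i,\chi)$ and $Y_i=y(v_i,g_i)$. The transposes $Y_i^{T}$ are contractions. Applying Lemma \ref{lem:block}(1) to the contraction $(\id\otimes\id\otimes\chi)(x)\in M_N(F_n)$, we get $\|\sum_iX_i\otimes Y_i^T\|\leq1$. Let $\zeta=N^{-1/2}\sum_k\xi_k\otimes\xi_k$, where $(\xi_k)$ is the standard basis of $\C^N$. Then
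\[
\Bigl|\sum_i\tr(X_iY_i)\Bigr|=\Bigl|\Bigl\langle\sum_i(X_i\otimes Y_i^T)\zeta,\zeta\Bigr\rangle\Bigr|\leq1.
\]
The second sum is estimated in the same way, with $X_i=y(v_i,\chi)$ and $Y_i=x(u_i,g_i)$. When $N=1$, this argument only evaluates $x$ and $y$ at tensor products of two contractive functionals, so the injective norm suffices.

(3) Set
\[
z_n=\sum_{i=1}^n[r_ie_{12}\otimes b_i,\ r_ie_{21}\otimes1]=\sum_{i=1}^n\diag(r_i,-r_i)\otimes b_i.
\]
Clearly $\varphi_n(z_n)=n$. For $s\in\Omega$, define $\omega_s\in E$ by $\omega_s(t)=\operatorname{sgn}(\sum_ks_kt_k)$, where $\operatorname{sgn}0=0$. Let $\mathbb E$ denote the average over $s\in\Omega$, and put $\Sigma=\sum_ks_k$. Substituting $s_kt_k$ for $s_k$ and using the symmetry among the coordinates, we obtain
\[
\mathbb E(s_i\omega_s)=\lambda r_i,\qquad\text{where }\lambda=\tfrac1n\mathbb E|\Sigma|.
\]
Since $\mathbb E\Sigma^2=n$ and $\mathbb E\Sigma^4\leq3n^2$, H\"older's inequality gives $\mathbb E|\Sigma|\geq\sqrt{n/3}$. So $\lambda^{-1}\leq\sqrt{3n}$. Now
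\[
z_n=\lambda^{-1}\,\mathbb E\Bigl(\diag(\omega_s,-\omega_s)\otimes\sum_is_ib_i\Bigr).
\]
Both factors have norm at most $2$, by Lemma \ref{lem:block}(2) and \eqref{eq:Rnorm}. Therefore $\|z_n\|_\wedge\leq4\sqrt{3n}\leq7\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The blocks $H_j=F_j\oplus G_j$ are semisimple, and $w(H_j)\leq9$. Lemma \ref{lem:limit} produces from them a simple, separable, unital, weakly amenable AF operator algebra $U$. Let $W$ be a tensor product of $U$ with itself. We verify Criterion \ref{crit} for the dense subalgebra $W_0=\bigcup_nA_n\otimes A_n$.

Let $\widetilde\varphi_j$ be the composition of $\varphi_j$ with the projection of $H_j\otimes H_j$ onto its summand $F_j\otimes G_j$. It vanishes on $1\otimes H_j$ and on $H_j\otimes1$. By Lemma \ref{lem:limit}(1), the functionals $\widetilde\varphi_j\circ(Q_{n,j}\otimes Q_{n,j})$ on $A_n\otimes A_n$, for $n\geq j$, extend one another. They define a linear functional $\Phi_j$ on $W_0$.

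The coordinate projections of $A_n$ onto $M_{N_n}(F_j)$ and $M_{N_n}(G_j)$ are completely contractive homomorphisms. Their tensor product is a homomorphism
\[
\sigma\colon A_n\otimes A_n\to M_{N_n^2}\otimes F_j\otimes G_j
\]
that is contractive for the spatial norms, and $\Phi_j=\kappa_{n,j}^2(\tr\otimes\varphi_j)\circ\sigma$ on $A_n\otimes A_n$. Lemma \ref{lem:estimate}(2) then yields
\[
|\Phi_j([x,y])|\leq24\|x\|_{\min}\|y\|_{\min}\leq24\|x\|_W\|y\|_W\qquad(x,y\in W_0).
\]
On the other hand, $z_j\in F_j\otimes G_j\subseteq A_j\otimes A_j$ belongs to $[W_0,W_0]$, and it satisfies $\Phi_j(z_j)=j$ and $\|z_j\|_W\leq7\sqrt j$. Hence $W$ is not weakly amenable.

For the last assertion, let $U'$ be the closure in $\prod_jH_j$ of the sequences that are eventually equal to a constant scalar. It is the closure of an increasing union of isometric copies of $H_1\oplus\dots\oplus H_n\oplus\C$. So it is separable, unital, and AF, and it is weakly amenable by Lemma \ref{lem:permanence}. On $U'\otimes U'$ consider the functionals $\Phi_j=\widetilde\varphi_j\circ(\mathrm{pr}_j\otimes\mathrm{pr}_j)$. The case $N=1$ of Lemma \ref{lem:estimate}(2) gives $|\Phi_j([x,y])|\leq6\|x\|_\vee\|y\|_\vee$. With the same elements $z_j$, Criterion \ref{crit} applies to every submultiplicative norm between $\|\cdot\|_\vee$ and $\|\cdot\|_\wedge$.
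\end{proof}

\section{Spaces of traces}

We turn to Theorem \ref{thm:traces}, starting with the positive direction. We use the following extension theorem of Johnson; see \cite[Proposition 2.1.6]{Runde}. If $J$ is a closed ideal of a Banach algebra $C$, and $J$ has a bounded approximate identity, then every derivation of $J$ extends to a bounded bilinear form on $C\times J$ satisfying \eqref{eq:derivation} for $a,b\in C$ and $c\in J$.

Note also that if $A$ is weakly amenable, then $\delta$ maps $A^*$ onto the Banach space of derivations, with kernel $T(A)$. Hence $\delta$ has a bounded linear right inverse whenever $T(A)$ is complemented in $A^*$.

\begin{lemma}\label{lem:positive}
Let $A$ and $B$ be weakly amenable Banach algebras with bounded approximate identities. Then $A\ptp B$ is weakly amenable in each of the following cases:
\begin{enumerate}
\item $T(B)$ is injective;
\item $T(A)$ is complemented in $A^*$ and $T(B)$ is complemented in $B^*$.
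\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a derivation of $A\ptp B$. This algebra has a bounded approximate identity, and it is a closed ideal in the projective tensor product of the unitizations of $A$ and $B$. We extend $D$ accordingly in its first variable.

In both cases $T(B)$ is complemented, so the map $\delta$ of $B$ has a bounded linear right inverse $s_B$. For $a\in A$, the form $D_a(b,b')=D(1\otimes b,a\otimes b')$ is a derivation of $B$, and it depends linearly and boundedly on $a$. Thus $\psi(a\otimes b)=s_B(D_a)(b)$ defines an element of $(A\ptp B)^*$, which satisfies $\psi([1\otimes b,a\otimes b'])=D_a(b,b')$. After subtracting $\delta\psi$ we may assume that $D(1\otimes b,\cdot)=0$ for all $b\in B$. By \eqref{eq:module},
\begin{equation}\label{eq:reduced}
D(a\otimes b,a'\otimes b')=D(a\otimes1,a'\otimes bb')=D(a\otimes1,a'\otimes b'b).
\end{equation}

For $b\in B$, the form $\Delta_b(a,a')=D(a\otimes1,a'\otimes b)$ is a derivation of $A$. It is linear in $b$, and by \eqref{eq:reduced} it vanishes for $b\in[B,B]$. Write $\Delta_b=\delta\varphi_b$ with $\|\varphi_b\|\leq w(A)\|D\|\|b\|$. The restriction of $\varphi_b$ to $[A,A]$ is determined by $\Delta_b$. Hence $S(z)(b)=\varphi_b(z)$ defines a bounded operator $S\colon[A,A]\to T(B)$.

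This operator has a bounded extension $\widetilde S\colon A\to T(B)$. In case (1) this holds by injectivity. In case (2) one can take $\widetilde S(a)(b)=s_A(\Delta_b)(a)$, where $s_A$ is a bounded linear right inverse of the map $\delta$ of $A$. Define $\Phi\in(A\ptp B)^*$ by $\Phi(a\otimes b)=\widetilde S(a)(b)$. Since the values of $\widetilde S$ are traces,
\[
\delta\Phi(a\otimes b,a'\otimes b')=S([a,a'])(bb')=\Delta_{bb'}(a,a').
\]
By \eqref{eq:reduced}, $D=\delta\Phi$.
\end{proof}

The converse uses a single algebra $V$, which contains information about all finite-dimensional extension problems. Let $K\subseteq E$ be finite-dimensional Banach spaces. Choose a normalized basis of $E$ that contains a basis of $K$, and form $R=R(E)$. Make $H=M(K,R)$ into a block using the representations $\rho_f^{(2)}$, with $f$ in the unit ball of $E^*$. As an algebra, $H$ is a direct sum of copies of $M_2$ and $T_2$. For $x\in K$ we have
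\begin{equation}\label{eq:single}
\diag(x,-x)=[xe_{12},e_{21}],
\end{equation}
where $\|xe_{12}\|=\|x\|_R$ and $\|e_{21}\|=1$. So \eqref{eq:decomposition} and Lemma \ref{lem:finite} give $w(H)\leq2$.

The norms on $\C^m$ form a separable space for every $m$. We can therefore fix a sequence of finite-dimensional pairs $K_j\subseteq E_j$ such that, for every such pair $K\subseteq E$, there are $j$ and an isomorphism $\iota\colon E\to E_j$ with $\iota(K)=K_j$ and $\|\iota\|\|\iota^{-1}\|\leq2$. Let $V$ be the simple, separable, unital, weakly amenable operator algebra obtained by applying Lemma \ref{lem:limit} to the blocks $H_j=M(K_j,R(E_j))$.

\begin{lemma}\label{lem:test}
Let $B$ be a Banach algebra with a bounded approximate identity. If $V\ptp B$ is weakly amenable, then $T(B)$ is injective.
\end{lemma}

\begin{proof}
Put $C=w(V\ptp B)$, and let $V_0=\bigcup_nA_n$ be as in Lemma \ref{lem:limit}. Fix $j$ and an operator $S\colon K_j\to T(B)$. By Lemma \ref{lem:limit}(2) and \eqref{eq:commutator}, there is a well-defined linear map $Q\colon[V_0,V_0]\to K_j$ given by
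\[
Q(z)=Q_{n,j}(z)_{11}\qquad(z\in[A_n,A_n],\ n\geq j).
\]
It satisfies $\|Q(z)\|_{E_j}\leq2\|z\|$. Define a bilinear form on $V_0\otimes B$ by
\[
D(a\otimes b,a'\otimes b')=SQ([a,a'])(bb').
\]
If $S'\colon V_0\to T(B)$ is any linear extension of $SQ$, and $\Psi(a\otimes b)=S'(a)(b)$, then $D(x,y)=\Psi([x,y])$. Hence $D$ satisfies \eqref{eq:derivation}, and it extends to a derivation of $V\ptp B$ of norm at most $4\|S\|$. Choose $\Phi\in(V\ptp B)^*$ with $D=\delta\Phi$ and $\|\Phi\|\leq4C\|S\|$. Thus
\begin{equation}\label{eq:implemented}
\Phi(aa'\otimes bb'-a'a\otimes b'b)=SQ([a,a'])(bb').
\end{equation}
Taking $a'=1$ shows that $\Phi(a\otimes\cdot)\in T(B)$ for all $a\in V_0$. Using the inclusion $H_j\subseteq A_j$, define
\[
\widetilde S\colon E_j\to T(B),\qquad\widetilde S(x)=\Phi(\diag(x,-x)\otimes\cdot).
\]
By \eqref{eq:Rnorm}, $\|\widetilde S\|\leq8C\|S\|$. For $x\in K_j$, equations \eqref{eq:single} and \eqref{eq:implemented} give $\widetilde S(x)(bb')=S(x)(bb')$. Products are dense in $B$, so $\widetilde S$ extends $S$.

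By the choice of the pairs $K_j\subseteq E_j$, every operator into $T(B)$ defined on a subspace of a finite-dimensional Banach space extends to the whole space, with norm increased by a factor of at most $16C$. Now let $X$ be a subspace of an arbitrary Banach space $Y$, and let $S\colon X\to T(B)$ be bounded. For each finite-dimensional $E\subseteq Y$, choose an extension $S_E\colon E\to T(B)$ of $S|_{E\cap X}$ of norm at most $16C\|S\|$. Closed balls of $T(B)$ are weak* compact. The pointwise weak* limit of the maps $S_E$, along a cofinal ultrafilter on the directed set of such subspaces $E$, is a bounded extension of $S$ to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces}]
It is obvious that (1) implies (2). Lemma \ref{lem:test} shows that (2) implies (3), and Lemma \ref{lem:positive}(1) shows that (3) implies (1).
\end{proof}

\begin{corollary}\label{cor:examples}\leavevmode
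\begin{enumerate}
\item If $G$ is a locally compact group and $A$ is a weakly amenable Banach algebra with a bounded approximate identity, then $A\ptp L^1(G)$ is weakly amenable.
\item If $A$ and $B$ are C*-algebras, then $A\ptp B$ is weakly amenable.
\item If $B$ is a C*-algebra, then $V\ptp B$ is weakly amenable if and only if $T(B)$ is finite-dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
Group algebras and C*-algebras have bounded approximate identities, and they are weakly amenable by \cite{Johnson91} and \cite{Haagerup}. The space $T(L^1(G))$ consists of the functions $\varphi\in L^\infty(G)$ such that $\varphi(st)=\varphi(ts)$ locally almost everywhere on $G\times G$. It is a commutative von Neumann algebra, and hence an injective Banach space. This proves (1).

Let $B$ be a C*-algebra, let $p$ be the largest finite central projection of $B^{**}$, and let $\mathcal E(x)$ be the center-valued trace of $px$ in $pB^{**}$; see \cite[Chapter 8]{KR}. A trace $\tau$ on $B$ extends to a normal tracial functional on $B^{**}$. This extension vanishes on the properly infinite summand, and Dixmier's approximation theorem gives $\tau=\tau\circ\mathcal E$. Therefore $\varphi\mapsto\varphi\circ\mathcal E$ is a contractive projection of $B^*$ onto $T(B)$, and (2) follows from Lemma \ref{lem:positive}(2).

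The same argument identifies $T(B)$ with the predual of the center of $pB^{**}$. This is an $L^1$-space, so it is weakly sequentially complete and contains no copy of $\ell^\infty$. Every infinite-dimensional injective Banach space contains such a copy \cite{Rosenthal}. So $T(B)$ is injective exactly when it is finite-dimensional, and (3) follows from Lemmas \ref{lem:positive} and \ref{lem:test}.
\end{proof}

\end{document}
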